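\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, url, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakm}{\mathfrak{m}}
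\newcommand{\FF}{\mathrm{FF}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\val}{val}

\title{Finiteness of cohomology of $\Qp$-local systems\\ via local lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the finiteness theorem for \'etale $\Qp$-local systems on smooth proper rigid analytic spaces. Over a finite extension of $\Qp$, we obtain the statement of Kedlaya and Liu in full. Over an algebraically closed field their statement is known to be false, and we prove the corrected form, in which Banach--Colmez spaces replace finite-dimensional vector spaces. Both cases are reduced to local statements modulo $p$ by forming a \v{C}ech complex out of lattices which do not agree on overlaps.
\end{abstract}

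Let $p$ be a prime and $K$ a complete nonarchimedean extension of $\Qp$. For $S$ an affinoid perfectoid space, write $\FF_S$ for its Fargues--Fontaine curve. Our subject is the following result.

\begin{theorem} \label{T:main}
Let $V$ be an \'etale $\Qp$-local system on a smooth proper rigid analytic space $X$ of dimension $d$ over $K$.
\begin{enumerate}
\item[(a)]
If $K$ is algebraically closed, then $H^i(X,V) = 0$ for $i > 2d$. There are coherent sheaves $\calE^i$ on $\FF_K$ and, naturally in the affinoid perfectoid space $S$ over $K$, exact sequences
\begin{equation} \label{eq:main}
0 \to H^1(\FF_S, \calE^{i-1}) \to H^i(X \times_K S, V) \to H^0(\FF_S, \calE^i) \to 0.
\end{equation}
In particular, as $K'$ runs over the complete algebraically closed extensions of $K$, the groups $H^i(X_{K'},V)$ are the $K'$-points of a single Banach--Colmez space over $K$.
\item[(b)]
If $K$ is finite over $\Qp$, then $\dim_{\Qp} H^i(X,V) < \infty$ for every $i$, and $H^i(X,V) = 0$ for $i > 2d+2$.
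\end{enumerate}
\end{theorem}

Part (b) and the vanishing in (a) are exactly as stated by Kedlaya and Liu \cite[Theorem~0.1]{kl}. For $K$ algebraically closed, they also assert that $H^i(X,V)$ is finite-dimensional and unchanged by enlarging $K$. \emph{These two assertions are false}, as an example of Hansen shows \cite[\S 1.1]{albm}; the remainder of (a) is the known correction. In \S\ref{S:failure} we verify a counterexample, and deduce from (a) that for given $X,V,i$, either assertion implies the other.

Theorem~\ref{T:main} is thus not new, and we recall how it has been approached. The method of \cite{kl} is to apply the Cartan--Serre argument to relative $(\varphi,\Gamma)$-modules. This requires the decompletion theorems and pseudocoherent sheaves of \cite{part2}, along with control of the homotopies relating different toric towers. Ansch\"utz, Le Bras, and Mann \cite{albm} obtain finiteness from a six-functor formalism for solid sheaves on the Fargues--Fontaine curve; see also \cite{prism}. The closest and most elementary treatment we know is that of Li, Nizio{\l}, Reinecke, and Zavyalov \cite{lnrz}. They establish v-descent for perfect complexes over period rings, obtain finiteness and duality on the curve using a K\"unneth formula, trace maps, and cycle classes, and then pass to (b) through Fontaine's almost $\mathbf{C}_p$-representations. These papers also contain duality theorems and relative statements, and \cite{lnrz} allows singularities; we address none of that.

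We show that none of these tools is needed for Theorem~\ref{T:main}. Scholze's method for $\Fp$-local systems \cite[\S 5]{scholze} can be made to work, although \cite[Remark~8.5]{kl} records that it was unclear how. The obstacle is that $V$ has $\Zp$-lattices only locally. But to write down an ordered \v{C}ech complex, one does not need local lattices $T_1, T_2, \dots$ to agree on overlaps. Inclusions $T_1 \subseteq T_2 \subseteq \cdots$ suffice, and these can be arranged by scaling. The result is a $p$-complete complex which computes $R\Gamma(X,V)$ once $p$ is inverted, and whose reduction modulo $p$ involves only $\Fp$-local systems on affinoids.

Now shrink the covering. The induced map of complexes is an isogeny. In case (b), it also has finite image on cohomology modulo $p$, and Nakayama's lemma finishes the proof. In particular, (b) is proved without (a), and without the Fargues--Fontaine curve. For (a), we tensor the same lattices with an integral period sheaf whose reduction is a direct sum of copies of $\calO^+/p$, and argue in the same way.

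What we contribute is this reduction (Proposition~\ref{P:criterion} and \S\ref{S:lattices}) and the direct proof of the local statement over $\Qp$ (Proposition~\ref{P:arithmetic}). The local statement over a perfectoid field (Proposition~\ref{P:geometric}) is Scholze's, and we include its proof. No result of \cite{kl, part2, albm, lnrz} is used. The foundational facts that we quote are collected in Remarks~\ref{R:complete}, \ref{R:site}, \ref{R:geometry}, and~\ref{R:curve}.

\section{Tame systems}

We first set up a form of the Cartan--Serre argument in which compactness is tested on torsion modules.

\begin{hypothesis}
In this section, $A$ is a commutative ring and $\frakm$ is either the unit ideal or the ideal generated by a compatible system of $p$-power roots of some element. In both cases, every element of $\frakm$ is a multiple of the square of another. For $A = \Zp$ we always take $\frakm = A$. For an algebra over the valuation ring $\calO_L$ of a perfectoid field, we take the ideal generated by the maximal ideal of $\calO_L$.
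\end{hypothesis}

\begin{defn}
An $A$-module $M$ is \emph{almost finite} if for each $\eta \in \frakm$, some finitely generated submodule of $M$ contains $\eta M$. It is \emph{small} if all of its submodules are almost finite. Thus a $\Zp$-module killed by $p$ is small exactly when it is a finite group.
\end{defn}

Part (c) of the next lemma is a special case of \cite[Satz~5.1]{kiehl}.

\begin{lemma} \label{L:small}
Let $L$ be a perfectoid field.
\begin{enumerate}
\item[(a)] Small $A$-modules are stable under submodules, quotients, and extensions. If $\eta M$ is small for all $\eta \in \frakm$, then $M$ is small.
\item[(b)] Almost finite $\calO_L$-modules are small.
\item[(c)] If $L$ has characteristic $0$, then almost finite $(\calO_L/p)[x]$-modules are small.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definitions, at the cost of replacing $\eta$ by $\eta^2$. Given (a), for the other parts we need only show that ideals are almost finite. For an ideal $J$ of $\calO_L$, we have $\eta J \subseteq (f)$ for any $f \in J$ with $|f| \geq |\eta| \sup |J|$. This proves (b).

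For (c), let $J$ be an ideal of $\calO_L[x]$ containing $p$. Choose a nonzero $f \in J$ in the same way, using the Gauss norm. Write $f = cg$ with $c \in \calO_L$ and $|g| = 1$, so that $\eta J \subseteq c\calO_L[x]$. The image of $\eta J$ in $\calO_L[x]/(p,f)$ is then a subquotient of $\calO_L[x]/(p,g)$, which is finitely generated over $\calO_L$ by Weierstrass division. By (b), $\eta^2 J$ lies in the ideal generated by $p$, $f$, and finitely many further elements of $J$.
\end{proof}

\begin{defn}
A \emph{system} is a family of objects $M_t$, indexed by an open interval in $\ZZ[1/p]$, with compatible maps $M_s \to M_t$ for $s<t$. A system of $A$-modules is \emph{tame} if all of these maps have small image.
\end{defn}

The name is borrowed from the q-tame modules of persistent homology \cite{persistence}. Because the index set is densely ordered, the following lemma can replace the counting of nested coverings in \cite[Lemma~5.4]{scholze}.

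\begin{lemma} \label{L:tame}
Tame systems are stable under subsystems, quotients, and extensions. Consequently:
\begin{enumerate}
\item[(a)] if one page of a first quadrant spectral sequence of systems is tame, so is the abutment;
\item[(b)] if a finite group $G$ acts linearly on a tame system $M_t$, then $H^j(G,M_t)$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
The cases of subsystems and quotients are clear. Let $0 \to M' \to M \to M'' \to 0$ be exact with $M', M''$ tame. Given $s<t$, choose $r$ strictly between them, and let $N$ be the image of $M_s$ in $M_r$. Then $N/(N \cap M'_r)$ is small because $M''$ is tame, and the image of $N \cap M'_r$ in $M_t$ is small because $M'$ is tame. Hence the image of $N$ in $M_t$ is small. Now (a) is immediate, and (b) holds because $H^j(G,M_t)$ is a subquotient of a finite sum of copies of $M_t$.
\end{proof}

\begin{hypothesis} \label{H:pi}
Assume in addition that $A$ is $\pi$-adically complete for a nonzerodivisor $\pi$, and that $\frakm$ is either $A$ or $\bigcup_k \pi^{1/p^k} A$. For a complex $C$, write $C/\pi$ for the cone of $\pi$ on $C$. For modules and complexes, \emph{complete} will mean derived $\pi$-complete.
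\end{hypothesis}

\begin{remark} \label{R:complete}
We use three general facts; see \cite[Tag 091N]{stacks} for (a) and (b), and \cite{bhatt} for (c), which is a form of the open mapping theorem.
\begin{enumerate}
\item[(a)] A complex is complete if and only if its cohomology modules are. Complete modules are stable under kernels, cokernels, images, and extensions.
\item[(b)] A complete module $M$ with $M = \pi M$ is zero.
\item[(c)] A complete module $M$ with $M[1/\pi] = 0$ is killed by a power of $\pi$.
\end{enumerate}
Put $\eta_0 = 1$ if $\frakm = A$, and $\eta_0 = \pi^{1/p}$ otherwise. Since $\pi$ divides $(\pi/\eta_0)^2$, applying (b) to $\eta_0 M$ gives one more.
\begin{enumerate}
\item[(d)] If $M$ is complete and $\eta_0 M \subseteq \pi M$, then $\eta_0 M = 0$. In particular, a map of complete complexes which is an almost isomorphism on cohomology modulo $\pi$ becomes a quasi-isomorphism when $\pi$ is inverted.
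\end{enumerate}
\end{remark}

\begin{prop} \label{P:criterion}
Let $C_t$ be a system of complete complexes of $A$-modules. Suppose that the transition maps become quasi-isomorphisms when $\pi$ is inverted, and that $H^i(C_t/\pi)$ is tame for all $i$. Then each $H^i(C_t)[1/\pi]$ is finitely generated over $A[1/\pi]$.
\end{prop}
\begin{proof}
Fix $s<t$ and put $H = H^i(C_t)$. By Remark~\ref{R:complete}(a,c), the image of $H^i(C_s)$ in $H$ contains $\pi^c H$ for some $c$. By Lemma~\ref{L:tame}, the system $H^i(C_\bullet/\pi^{c+1})$ is tame, and hence so is its subsystem $H^i(C_\bullet)/\pi^{c+1}$. Therefore $\pi^c H/\pi^{c+1} H$ is small, and there is a finitely generated $H_0 \subseteq H$ with
\[
\eta_0 \pi^c H \subseteq H_0 + \pi^{c+1} H.
\]
Remark~\ref{R:complete}(d), applied to $\pi^c(H/H_0)$, shows that $H[1/\pi] = H_0[1/\pi]$.
\end{proof}

\section{Local finiteness over a perfectoid field}

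Our first supply of tame systems comes from shrinking an affinoid with toric coordinates.

\begin{defn}
We regard rigid spaces as adic spaces, and take cohomology on the quasi-pro-\'etale site of the associated diamond \cite[\S\S 14--15]{diamonds}. We write $\calO, \calO^+, \calO^{\flat}, \calO^{\flat+}$ for the completed structure sheaves and their tilts, and $\Zp, \Qp$ also for the sheaves of continuous functions with these values.

A \emph{lattice} in $V$ over an open subspace $U$ is a $\Zp$-local system $T \subseteq V|_U$ with $T[1/p] = V|_U$. If $U$ is affinoid, then
$R\Gamma(U,V) = (R\varprojlim_n R\Gamma(U_{\et}, T/p^n))[1/p]$.
The same formula holds on the pro-\'etale site used in \cite{kl}. By passing to a covering, we see that the groups $H^i(X,V)$ do not depend on this choice of site.
\end{defn}

\begin{defn}
An affinoid $U$ over $K$ is \emph{toric} if it has a map to the torus $\Spa K\langle z_1^{\pm 1}, \dots, z_n^{\pm 1} \rangle$ which is a composition of rational embeddings and finite \'etale maps. A \emph{chart} is a toric affinoid $U$ together with a finite morphism $f = (f_1, \dots, f_l)$ to a closed unit polydisc. For $t \in \ZZ[1/p]$ with $0<t<1$, we then put
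\[
U_t = \{ |f_1|, \dots, |f_l| \leq |p|^t \} \subseteq U.
\]
This is a rational subspace, which shrinks as $t$ grows. Finite \'etale covers and base field extensions of charts are again charts.
\end{defn}

\begin{remark} \label{R:site}
We quote the following from the theory of perfectoid spaces.
\begin{enumerate}
\item[(a)]
The quasi-pro-\'etale topos is replete, and affinoid perfectoid spaces form a basis. For $S = \Spa(R,R^+)$ affinoid perfectoid, $R^+ \to R\Gamma(S,\calO^+)$ is an almost isomorphism. On qcqs spaces, cohomology commutes with filtered colimits of sheaves \cite[\S\S 8, 14]{diamonds}.
\item[(b)]
For sheaves coming from the \'etale site, cohomology agrees with \'etale cohomology, and takes cofiltered limits of qcqs spaces to colimits \cite[\S 14]{diamonds}. This applies to $\Fp$-local systems and to $\calO^+/c$ for a pseudo-uniformizer $c$ \cite[\S 2]{mw}. Hence for a profinite Galois cover of a qcqs space, and a sheaf which on the cover is a finite successive extension of \'etale sheaves, there is a Hochschild--Serre spectral sequence with discrete coefficient modules.
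\item[(c)]
Let $U$ be toric over a perfectoid field $L \supseteq \Qp(\mu_{p^\infty})$. Let $\Spa(R_m,R_m^+)$ be the cover obtained by adjoining $p^m$-th roots of $z_1, \dots, z_n$. The completed limit $\Spa(R,R^+)$ is affinoid perfectoid, and is Galois over $U$ with group $\Delta = \Zp^n$. For each nonzero $\eta \in \frakm$, there is an $m$ for which
\begin{equation} \label{eq:purity}
\eta R^+ \subseteq \widehat{\bigoplus_{\alpha}}\, R_m^+ z^\alpha \subseteq R^+, \qquad \alpha \in \bigl(\ZZ[1/p] \cap [0,p^{-m})\bigr)^n.
\end{equation}
This is the consequence of almost purity given in \cite[Lemma~4.5]{scholze}.
\end{enumerate}
\end{remark}

\begin{prop}[after Scholze {\cite[Lemma~5.6]{scholze}}] \label{P:geometric}
Let $\LL$ be an $\Fp$-local system on a chart $U$ over a perfectoid field $L \supseteq \Qp(\mu_{p^\infty})$, and let $c \in \frakm$ divide $p$. Then $H^i(U_t, \LL \otimes \calO^+/c)$ is a tame system of $\calO_L$-modules for all $i$.
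\end{prop}
\begin{proof}
By Lemma~\ref{L:tame}, we may pass to a finite Galois cover and assume that $\LL = \Fp$. Fix $s<t$. Let $R_m, R$ be the rings of Remark~\ref{R:site}(c) for $U_s$, and let $R'$ be the analogue of $R$ for $U_t$. Up to almost isomorphism, the transition map is
\[
H^i(\Delta, R^+/c) \to H^i(\Delta, R^{\prime +}/c).
\]
Let $M$ be its image. It suffices to show that $\eta^2 M$ is small for each nonzero $\eta \in \frakm$. Choose $m$ as in \eqref{eq:purity}. Then $\eta M$ lies in the sum of the images of the modules
\[
M_\alpha = H^i(\Delta, (R_m^+/c) z^\alpha).
\]
The $p^m$-th power of the $k$-th generator of $\Delta$ acts on $R_m^+ z^\alpha$ by a root of unity $\zeta$, whose order is the denominator of $p^m \alpha_k$. It acts trivially on cohomology, so $\zeta - 1$ kills $M_\alpha$. As $|\zeta-1| \to 1$ when the order grows, $\eta$ kills all but finitely many $M_\alpha$. It remains to see that each single $M_\alpha$ has small image.

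Choose $\rho \in L$ with $|\rho| = |p|^s$ and put $g = f/\rho$. The ring $R_m$ is a reduced affinoid algebra, so $R_m^+$ is bounded. As $R_m$ is finite over $L\langle g \rangle$, we have $R_m^+ \subseteq \sum_k \calO_L\langle g \rangle e_k$ for finitely many $e_k \in R_m$. On $U_t$ the coordinates of $g$ are bounded by $|p|^{t-s} < 1$, so all but finitely many of the monomials $g^\nu e_k$ lie in $cR^{\prime +}$. Hence the image $Q$ of $R_m^+$ in $R'/cR^{\prime +}$ lies in a finitely generated $\calO_L$-module, and is small. The map from $M_\alpha$ factors through $H^i(\Delta, Qz^\alpha)$, which is small because it is computed by a Koszul complex.
\end{proof}

\section{Local finiteness over \texorpdfstring{$\Qp$}{Qp}}

We next descend Proposition~\ref{P:geometric} along the cyclotomic tower, where small modules turn into finite groups.

\begin{defn}
In this section, $L$ is the completion of $\Qp(\mu_{p^\infty})$ and $\Gamma = \Zp^\times$. The tilt $F$ of $L$ is the completed union of the fields $E_k = \Fp((\varpi^{1/p^k}))$, and $\gamma \in \Gamma$ sends $1+\varpi$ to $(1+\varpi)^\gamma$. Normalize the valuation by $\val(\varpi) = 1$. For an $\calO_F$-module $M$ with a semilinear $\Gamma$-action, the twists
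\[
M\langle t \rangle = \varpi^{-t} \calO_F \otimes_{\calO_F} M \qquad (t \in \ZZ[1/p])
\]
form a system of $\Gamma$-modules.
\end{defn}

The computation in the following proof is Tate's method of normalized traces \cite{tate}, in the characteristic $p$ form familiar from $(\varphi,\Gamma)$-modules \cite{cc}.

\begin{lemma} \label{L:Tate}
Let $M$ be an almost finite $\calO_F$-module, killed by $\varpi^N$ for some integer $N$, with a discrete semilinear $\Gamma$-action. Then $H^j(\Gamma, M\langle t \rangle)$ is a tame system of $\Zp$-modules for all $j$.
\end{lemma}
\begin{proof}
For $n \geq 2$, let $\Gamma_n = 1+p^n\Zp \cong \Zp$. By Lemma~\ref{L:tame}, we may replace $\Gamma$ by $\Gamma_2$.

We first treat the module $M = \calO_F/\varpi^N$ and the group $\Gamma_n$. Cohomology is then the kernel and cokernel of $\gamma-1$, where $\gamma = 1+p^n$. Given $s<t$, choose $m \geq 0$ with $s,t \in p^{-m}\ZZ$ and $p^{n-m} \leq t-s$. Put $\epsilon_k = 1 + \varpi^{1/p^k}$. The $\gamma$-stable decomposition
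\[
\bigcup_k \calO_{E_k} = \calO_{E_m} \oplus \bigoplus_{k>m} \bigoplus_{a=1}^{p-1} \epsilon_k^a \calO_{E_{k-1}}
\]
induces compatible decompositions of $M\langle s \rangle$ and $M\langle t \rangle$, whose first summands are finite groups. To handle the others, note that for nonzero $x \in E_{k-1}$,
\[
(\gamma-1)(\epsilon_k^a x) = \epsilon_k^a \Bigl( (\epsilon_k^{ap^n} - 1)x + \epsilon_k^{ap^n}(\gamma x - x) \Bigr).
\]
The first term has valuation $\val(x) + p^{n-k}$. The uniformizer $y = \varpi^{1/p^{k-1}}$ satisfies $\gamma y = y + y^{p^n}(1+y)$, so the second term has valuation at least $\val(x) + (p^n-1)p^{1-k}$, which is strictly larger. By successive approximation, $\gamma-1$ is bijective on $\epsilon_k^a E_{k-1}$, and its inverse lowers valuations by $p^{n-k} \leq t-s$. This inverse is a null-homotopy for the transition map on the corresponding summand. Hence $H^j(\Gamma_n, M\langle s \rangle) \to H^j(\Gamma_n, M\langle t \rangle)$ has finite image.

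By Shapiro's lemma, the claim for $\Gamma_2$ follows for any finite sum $P$ of modules of the form $(\calO_F/\varpi^N) \otimes \Fp[\Gamma_2/\Gamma_n]$. For general $M$ we use descending induction on $j$, the case $j \geq 2$ being trivial. Let $s<r<t$. Since $M$ is almost finite and discrete, there is an equivariant map $P \to M$, with $P$ as above, whose image $M'$ contains $\varpi^{r-s} M$. Its kernel $M''$ is almost finite by Lemma~\ref{L:small}(b). In the exact sequence
\[
H^j(\Gamma_2, P\langle \bullet \rangle) \to H^j(\Gamma_2, M'\langle \bullet \rangle) \to H^{j+1}(\Gamma_2, M''\langle \bullet \rangle),
\]
the outer systems are tame, so the middle one is too. We conclude because $M\langle s \rangle \to M\langle t \rangle$ factors through $M'\langle r \rangle \to M'\langle t \rangle$.
\end{proof}

\begin{prop} \label{P:arithmetic}
Let $\LL$ be an $\Fp$-local system on a chart $U$ over $\Qp$. Then for all $i$ and all $s<t$, the map $H^i(U_s, \LL) \to H^i(U_t, \LL)$ has finite image.
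\end{prop}
\begin{proof}
The subsheaves $\varpi^a \calO^{\flat+}$ of $\calO^\flat$ on $U_L$ are $\Gamma$-stable, so they descend to $U$. For $0<t<1$, the map $x \mapsto x^p - x$ sends $\varpi^{-t} \calO^{\flat+}$ onto $\varpi^{-pt} \calO^{\flat+}$ with kernel $\Fp$, and is bijective on $\varpi^{1-t} \calO^{\flat+}$. We thus have a system of Artin--Schreier exact sequences
\[
0 \to \Fp \to \frac{\varpi^{-t} \calO^{\flat+}}{\varpi^{1-t} \calO^{\flat+}} \to \frac{\varpi^{-pt} \calO^{\flat+}}{\varpi^{1-t} \calO^{\flat+}} \to 0.
\]
Let $\calG_t$ be the tensor product of $\LL$ with either of the two quotients. By Lemma~\ref{L:tame}, it suffices to show that $H^i(U_t, \calG_t)$ is tame over $\Zp$.

Over $L$, each $\calG_t$ is a finite successive extension of copies of
\[
\LL \otimes \calO^{\flat+}/\varpi^{1/p^k} \cong \LL \otimes \calO^+/(\zeta_{p^k}-1)
\]
for some $k \geq 1$. By Hochschild--Serre, it is therefore enough to show that $H^j(\Gamma, M_t)$ is tame, where $M_t = H^q(U_{t,L}, \calG_t)$. Fix $s<t$, and let $M$ be the image of $M_s$ in $H^q(U_{t,L}, \calG_s)$. By Proposition~\ref{P:geometric} and Lemma~\ref{L:tame}, $M$ is small over $\calO_F$. The map $\calG_s \to \calG_t$ factors through $\calG_s\langle t-s \rangle$, so $M_s \to M_t$ factors equivariantly through $M \to M\langle t-s \rangle$. Now apply Lemma~\ref{L:Tate}.
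\end{proof}

\section{\v{C}ech complexes of lattices} \label{S:lattices}

In this section we pass from charts to $X$, and prove Theorem~\ref{T:main}(b) together with both vanishing bounds. Let $X$ and $V$ be as in that theorem.

\begin{remark} \label{R:geometry}
We quote three facts about rigid spaces.
\begin{enumerate}
\item[(a)]
There are finite affinoid coverings $\{W'_a\}$, $\{W_a\}$ of $X$ such that $W_a$ is toric, $W_a$ contains the closure of $W'_a$, and each $W_a \cap W_b$ is rational in $W_a$ \cite[Lemma~5.3]{scholze}.
\item[(b)]
On an affinoid, an \'etale $\Qp$-local system has a lattice on some Berkovich neighborhood of any given rank $1$ point \cite[Proposition~8.4.6]{part1}; compare \cite[\S 4]{dejong}.
\item[(c)]
On a quasicompact separated rigid space of dimension at most $d$ over $K$, \'etale $p$-torsion sheaves have no cohomology above degree $2d + \cd_p(K)$ \cite[Corollary~2.8.3]{huber}; compare \cite[Theorem~4.2.6]{berkovich}.
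\end{enumerate}
\end{remark}

\begin{lemma} \label{L:covering}
There are charts $U_1, \dots, U_m$ open in $X$, lattices $T_j \subseteq V|_{U_j}$, and $\delta \in (0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] For $0<t<\delta$, the $U_{j,t}$ cover $X$.
\item[(b)] For nonempty $J \subseteq \{1,\dots,m\}$, the space $U_J = \bigcap_{j \in J} U_j$ is a chart with $U_{J,t} = \bigcap_{j \in J} U_{j,t}$.
\item[(c)] For $j<k$, we have $T_j \subseteq T_k$ on $U_j \cap U_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $W'_a, W_a$ as in Remark~\ref{R:geometry}(a), and let $x \in W'_a$ have rank $1$. The reduction at $x$ of a power-bounded function on $W_a$ is algebraic over the residue field of $K$. Otherwise, some valuation trivial on that field would make it nonintegral, and the valuative criterion of properness would give a specialization of $x$ outside $W_a$. Applying suitable monic polynomials over $\calO_K$ to a set of affinoid generators, we obtain a finite map $f$ from $W_a$ to a unit polydisc with all $|f_k(x)| < 1$.

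By Remark~\ref{R:geometry}(b), $V$ has a lattice on a Laurent domain $U = \{|g_k| \leq 1, |h_l| \geq 1\}$ in $W_a$ with $|g_k(x)| < 1 < |h_l(x)|$. The functions $f_k, g_k, 1/h_l$ make $U$ a chart. For small $t$, all of them have absolute value less than $|p|^t$ on a Berkovich neighborhood of $x$. Since the Berkovich space of each $W'_a$ is compact, finitely many such charts satisfy (a).

The intersections $W_a \cap W_b$ are rational in both $W_a$ and $W_b$, so $U_J$ is rational in $U_j$ for $j \in J$, and hence toric. As $X$ is separated, $U_J \to \prod_{j \in J} U_j$ is a closed immersion. Concatenating the finite maps attached to the $U_j$ then gives (b). Finally, any two lattices on a quasicompact space are commensurable, so we achieve (c) by multiplying $T_2, T_3, \dots$ in turn by large powers of $p^{-1}$.
\end{proof}

\begin{defn} \label{D:complex}
Fix data as in Lemma~\ref{L:covering}, and put $T_J = T_{\max J}|_{U_J}$. For $J \subseteq J'$, we have $T_J \subseteq T_{J'}$ on $U_{J'}$.

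Let $A,\pi$ be as in Hypothesis~\ref{H:pi}, with $p \in \pi A$ and $p$ invertible in $A[1/\pi]$. Let $\calA$ be a complete, $\pi$-torsion-free sheaf of algebras over both $A$ and the sheaf $\Zp$. The basic case is $A = \Zp$, $\pi = p$, $\calA = \Zp$. For $0<t<\delta$, form the ordered \v{C}ech complex
\[
C_t(\calA) = \Tot \Bigl( \bigoplus_{|J|=1} R\Gamma(U_{J,t}, T_J \otimes_{\Zp} \calA) \to \bigoplus_{|J|=2} R\Gamma(U_{J,t}, T_J \otimes_{\Zp} \calA) \to \cdots \Bigr).
\]
To obtain an actual system of double complexes, apply a functorial injective resolution to the direct images on $X$ of the sheaves $T_J \otimes \calA$, and take sections over $U_{J,t}$.
\end{defn}

\begin{prop} \label{P:global}
The complex $C_t(\calA)$ is complete, and
\[
C_t(\calA)[1/\pi] \cong R\Gamma(X, V \otimes_{\Qp} \calA[1/\pi])
\]
compatibly in $t$. If the systems $H^i(U_{J,t}, T_J/p \otimes_{\Fp} \calA/\pi)$ are tame over $A$ for all $i$ and $J$, then each $H^i(X, V \otimes \calA[1/\pi])$ is finitely generated over $A[1/\pi]$.
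\end{prop}
\begin{proof}
Each $T_J \otimes \calA$ is locally a finite sum of copies of $\calA$, so it is complete, and $R\Gamma$ preserves completeness. Inverting $\pi$ commutes with cohomology on the affinoids $U_{J,t}$, so it turns $C_t(\calA)$ into the usual \v{C}ech complex of $V \otimes \calA[1/\pi]$ for a covering of $X$. Finally, $C_t(\calA)/\pi$ has a finite filtration whose graded pieces are shifts of the complexes $R\Gamma(U_{J,t}, T_J/p \otimes \calA/\pi)$. The last assertion thus follows from Lemma~\ref{L:tame} and Proposition~\ref{P:criterion}.
\end{proof}

\begin{prop} \label{P:vanishing}
We have $H^i(X,V) = 0$ for $i > 2d + \cd_p(K)$.
\end{prop}
\begin{proof}
Fix $t$. By Remark~\ref{R:complete}(b), it suffices to prove this vanishing for $C_t(\Zp)/p$. Let $\iota_J: U_{J,t} \to X$ be the inclusion. The strict localization of $X$ at a geometric point has the form $\Spa(\Omega, \Omega^+)$, with $\Omega$ an algebraically closed field. The inverse image of $U_{J,t}$ in it is of the same form if it contains the rank $1$ point $\xi$, and is empty otherwise. Hence on \'etale sites, the higher direct images of $T_J/p$ under $\iota_J$ vanish, and the stalk of $\iota_{J*}(T_J/p)$ is $T_{J,\xi}/p$ or $0$ accordingly \cite[Proposition~2.6.1]{huber}.

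It follows that $C_t(\Zp)/p \cong R\Gamma(X_{\et}, \calC)$, where $\calC^q = \bigoplus_{|J|=q+1} \iota_{J*}(T_J/p)$. The stalk of $\calC$ involves only the subsets $J$ of $\Sigma = \{j: \xi \in U_{j,t}\}$. Put $j_0 = \min \Sigma$. Adding $j_0$ to a nonempty $J \subseteq \Sigma$ does not change $\max J$. The usual homotopy, given by $(hc)_J = c_{J \cup \{j_0\}}$ for $j_0 \notin J$ and by $0$ otherwise, is therefore defined on the stalk, and shows that it is exact in positive degrees. So $\calC$ is quasi-isomorphic to a single sheaf in degree $0$, and Remark~\ref{R:geometry}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
The space $X$ is also smooth and proper of dimension $d$ over $\Qp$, so we may take $K = \Qp$. Finite-dimensionality is Proposition~\ref{P:global} for $\calA = \Zp$, whose hypothesis is Proposition~\ref{P:arithmetic}. Vanishing is Proposition~\ref{P:vanishing}, since $\cd_p(\Qp) = 2$.
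\end{proof}

\section{Period sheaves and base change}

We now apply Proposition~\ref{P:global} to the functions on an annulus in the Fargues--Fontaine curve. Computing the cohomology of $V$ by means of such sheaves is an idea of \cite{part1, kl}, which is also followed in \cite{albm, lnrz}.

\begin{hypothesis}
From now on, $K$ is algebraically closed. Choose $p^\flat \in \calO_{K^\flat}$ with $(p^\flat)^\sharp = p$, and put $\pi = [p^\flat]$, with its Teichm\"uller $p$-power roots. The letters $I, I'$ denote intervals among $[1,p]$, $[1,1]$, $[p,p]$, and $S = \Spa(R,R^+)$ denotes an affinoid perfectoid space over $K$.
\end{hypothesis}

\begin{defn}
For $I = [a,b]$, let $A_I(S)$ be the $\pi$-adic completion of
\[
W(R^{\flat+})[u,v]/(uv - \pi^{b-a},\ \pi^a u - p).
\]
The quotient by the first relation is free over $W(R^{\flat+})$, and $\pi, p$ is a regular sequence on it. Hence the displayed ring is $\pi$-torsion-free, and so equals $W(R^{\flat+})[p/\pi^a, \pi^b/p]$. Thus $B_I(S) = A_I(S)[1/\pi]$ is the ring of functions on the annulus $|\pi|^b \leq |p| \leq |\pi|^a \neq 0$ in $\Spa W(R^{\flat+})$. Since $R^{\flat+}/p^\flat = R^+/p$, we have
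\begin{equation} \label{eq:reduction}
A_I(S)/\pi = R^+/p \otimes_{\Fp} \Lambda_I, \qquad
\Lambda_I = \begin{cases} \Fp[u,v]/(uv) & a<b, \\ \Fp[u,v]/(uv-1) & a=b. \end{cases}
\end{equation}
For $S = \Spa(K,\calO_K)$ we write simply $A_I$ and $B_I$.

Let $\bA_I$ be the inverse limit over $n$ of the sheafifications of $S \mapsto A_I(S)/\pi^n$. By repleteness, $\bA_I$ is complete and $\pi$-torsion-free, with $\bA_I/\pi = \calO^+/p \otimes \Lambda_I$. By Remarks~\ref{R:site}(a) and~\ref{R:complete}(d), the sheaf $\bB_I = \bA_I[1/\pi]$ takes the value $B_I(S)$ on $S$.
\end{defn}

\begin{remark} \label{R:curve}
The curve $\FF_S$ is obtained from the annulus for $[1,p]$ by gluing its two boundary circles along the Frobenius isomorphism $\varphi: B_{[1,1]}(S) \to B_{[p,p]}(S)$. We quote the following facts about it, suppressing restriction maps from the notation.
\begin{enumerate}
\item[(a)]
The ring $B_I$ is a principal ideal domain. Its maximal ideals correspond to untilts of $K^\flat$, and these pull back to Cartier divisors over any $S$ \cite[\S II.1]{fs}. Hence for $I' \subseteq I$, the ring $B_{I'}(S)$ is torsion-free, and so flat, over $B_I$.
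\item[(b)]
The sequence of sheaves $0 \to \Qp \to \bB_{[1,p]} \xrightarrow{\varphi-1} \bB_{[p,p]} \to 0$ is exact \cite[Proposition~II.2.5(ii)]{fs}.
\item[(c)]
A coherent sheaf $\calE$ on $\FF_K$ amounts to a finitely generated $B_{[1,p]}$-module $M$ with a $\varphi$-semilinear isomorphism $M \otimes B_{[1,1]} \to M \otimes B_{[p,p]}$. The groups $H^0(\FF_S,\calE)$ and $H^1(\FF_S,\calE)$ are the kernel and cokernel of
\[
\varphi - 1: M \otimes B_{[1,p]}(S) \to M \otimes B_{[p,p]}(S).
\]
The associated pro-\'etale sheaves on perfectoid spaces over $K$ are \emph{Banach--Colmez spaces}. That is, they lie in the smallest abelian subcategory of sheaves of $\Qp$-vector spaces which is stable under extensions and contains $\Qp$ and $\calO$ \cite[D\'efinition~1.1, Th\'eor\`eme~1.2]{lebras}.
\end{enumerate}
\end{remark}

\begin{prop} \label{P:annulus}
Each $H^i(X, V \otimes \bB_I)$ is a finitely generated $B_I$-module.
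\end{prop}
\begin{proof}
We check the hypothesis of Proposition~\ref{P:global} for $\calA = \bA_I$. We have
\[
H^i(U_{J,t}, T_J/p \otimes \bA_I/\pi) = H^i(U_{J,t}, T_J/p \otimes \calO^+/p) \otimes_{\Fp} \Lambda_I.
\]
By Proposition~\ref{P:geometric}, each transition map has image $M \otimes \Lambda_I$ with $M$ almost finite over $\calO_K/p$. Since $\Lambda_I$ is finite over $\Fp[u+v]$, this image is almost finite over $(\calO_K/p)[u+v]$. By Lemma~\ref{L:small}(c), it is small over that ring, and hence over $A_I$.
\end{proof}

\begin{prop} \label{P:base change}
For $I' \subseteq I$, the natural map
\[
H^i(X, V \otimes \bB_I) \otimes_{B_I} B_{I'}(S) \to H^i(X \times_K S, V \otimes \bB_{I'})
\]
is an isomorphism.
\end{prop}
\begin{proof}
Fix $t$, and put $C = C_t(\bA_I)$ and $A' = A_{I'}(S)$. Let $C'$ be the complex formed in the same way from $\bA_{I'}$ and the qcqs spaces $U_{J,t} \times_K S$. As before, $C'$ is complete and $C'[1/\pi]$ computes the right side. By Remark~\ref{R:curve}(a), it suffices to show that both maps in
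\[
C \otimes^L_{A_I} A' \to C \,\widehat{\otimes}^L_{A_I} A' \to C'
\]
become quasi-isomorphisms when $\pi$ is inverted.

For the second map, we use Remark~\ref{R:complete}(d). By \eqref{eq:reduction}, it is enough to check that
\[
R\Gamma(U, \LL \otimes \calO^+/p) \otimes_{\calO_K/p} R^+/p \to R\Gamma(U \times_K S, \LL \otimes \calO^+/p)
\]
is an almost isomorphism for $U = U_{J,t}$ and $\LL = T_J/p$; note that $R^+/p$ is flat over $\calO_K/p$. Choose an affinoid perfectoid profinite Galois cover $\tilde{U} \to U$ which trivializes $\LL$. Then $\tilde{U} \times_K S$ is affinoid perfectoid, and $\calO^+(\tilde{U} \times_K S)/p$ is almost isomorphic to $\calO^+(\tilde{U})/p \otimes_{\calO_K/p} R^+/p$, by the construction of fiber products \cite[Proposition~6.18]{perfectoid}. So both sides are almost computed by the same complex of locally constant group cochains.

For the first map, note that $C$ is cohomologically bounded, by Remarks~\ref{R:geometry}(c) and~\ref{R:complete}(b). By Proposition~\ref{P:annulus}, $C[1/\pi]$ is then represented by a bounded complex of finite free modules over the principal ideal domain $B_I$. Clearing denominators gives a bounded complex $P$ of finite free $A_I$-modules and a map $P \to C$ whose cone $Q$ satisfies $Q[1/\pi] = 0$. As $Q$ is bounded and complete, Remark~\ref{R:complete}(c) shows that a power of $\pi$ is zero on $Q$ in the derived category. The same power kills both $Q \otimes^L A'$ and its completion. We may thus replace $C$ by $P$, for which the first map is an isomorphism.
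\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Vanishing is Proposition~\ref{P:vanishing}. By Proposition~\ref{P:annulus}, the module $M^i = H^i(X, V \otimes \bB_{[1,p]})$ is finitely generated. By Proposition~\ref{P:base change}, its restrictions to the boundary circles are $H^i(X, V \otimes \bB_{[1,1]})$ and $H^i(X, V \otimes \bB_{[p,p]})$. These are identified by $\varphi$, so $M^i$ defines a coherent sheaf $\calE^i$ on $\FF_K$.

Tensor the sequence of Remark~\ref{R:curve}(b) with $V$ and take cohomology on $X \times_K S$. By Proposition~\ref{P:base change}, the maps $\varphi-1$ in the long exact sequence are those of Remark~\ref{R:curve}(c) for the sheaves $\calE^i$. This gives \eqref{eq:main}. After sheafifying, we see that $S \mapsto H^i(X \times_K S, V)$ defines an extension of two Banach--Colmez spaces, which is again one. Sheafifying does not change the value at $\Spa(K', \calO_{K'})$, because every pro-\'etale covering of that space splits.
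\end{proof}

\section{Failure of finite-dimensionality} \label{S:failure}

We end by showing that Theorem~\ref{T:main}(a) cannot be improved to the form printed in \cite{kl}. The following example appears in \cite[\S 1.1]{lnrz}, where it is credited to a comment of ``PS'' on Hansen's counterexample. All of its cohomology is computed there; we need only a lower bound, which can be seen directly.

\begin{example}
Let $X$ be the Tate curve $\Gm/p^{\ZZ}$ over $K$, and let $z$ be the coordinate on $\Gm$. Let $V$ be the rank $1$ local system whose sections are the sections $f$ of $\Qp$ on the inverse image in $\Gm$ satisfying $f(pz) = pf(z)$. Then $Kz \subseteq H^0(X, V \otimes \calO)$. Consider the logarithm exact sequence
\[
0 \to \Qp(1) \to \calU \to \calO \to 0, \qquad \calU = \varprojlim_{x \mapsto x^p} (1 + \calO^{\circ\circ}), \qquad (x_n)_n \mapsto \log x_0.
\]
A global section of $V \otimes \calU$ pulls back to a section $(x_n)_n$ of $\calU$ on $\Gm$. Here $x_0$ is a bounded analytic function on $\Gm$, so it is constant, and so is $\log x_0$. The connecting map therefore embeds $Kz$ into $H^1(X, V(1)) \cong H^1(X,V)$. This group is thus infinite-dimensional over $\Qp$. The same holds over any $K'$, so the group also grows when $K$ is replaced by a field of sufficiently large cardinality.
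\end{example}

\begin{remark}
The argument in \cite{kl} for the two false assertions passes through \cite[Lemma~10.5]{kl}, a finiteness statement for smooth affinoids over $K$. That statement already fails for $H^1$ of the closed unit disc with coefficients in $\Fp$.
\end{remark}

\begin{cor}
In the setting of Theorem~\ref{T:main}(a), fix $i$. Then $H^i(X,V)$ is finite-dimensional over $\Qp$ if and only if $H^i(X,V) \to H^i(X_{K'},V)$ is bijective for every complete algebraically closed extension $K'$ of $K$. Both conditions hold if $V$ has a lattice on all of $X$.
\end{cor}
\begin{proof}
We use the classification of coherent sheaves on the curve and the description of their cohomology \cite[Chapitre~8]{ff}. Every such sheaf is a finite sum of torsion sheaves and bundles $\calO(\lambda)$ with $\lambda \in \mathbb{Q}$. We have $H^0(\FF_{K'}, \calO) = \Qp$ for all $K'$. Every other cohomology group of one of these summands either vanishes for all $K'$, or else, for all $K'$, has infinite dimension and cardinality at least that of $K'$. By \eqref{eq:main}, each of the two conditions says that no group of the last kind contributes to $H^i(X,V)$.

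If $T$ is a lattice on $X$, then $H^i(X,T)$ is complete, and $H^i(X,T)/p$ embeds into $H^i(X,T/p)$, which is finite by \cite[Theorem~5.1]{scholze}. So $H^i(X,T)$ is finitely generated by Remark~\ref{R:complete}(a,b).
\end{proof}

\end{document}
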